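\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Definable Sets of Constructible Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\E$ be the field of real numbers constructible by ruler and
  compass. A subset of $\E^n$ is first-order definable if and only if
  it is arithmetical, and one sentence distinguishes $\E$ from every
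  other subfield of $\R$. This strengthens the theorem of Mazur, Rubin
  and Shlapentokh that the constructible numbers are undecidable. We
  prove corresponding results for every arithmetical algebraic
  extension of $\Q$ whose degree is not divisible by all integers.
\end{abstract}

\maketitle

\section{Introduction}
Tarski's decision method for the real field \cite{Tar} also identifies
its definable sets: they are the semialgebraic sets. The rational
field lies at the other extreme. J.~Robinson \cite{Rob49} defined $\Z$
in $\Q$, so the definable subsets of $\Q^n$ are all the arithmetical
ones. She later treated number fields \cite{Rob59}, and Rumely
\cite{Rum} showed how to code finite sequences uniformly in global
fields. Infinite algebraic extensions of $\Q$ are much less well
understood. Some of them are decidable, such as the field of all
totally real numbers \cite{FHV}. Tarski asked whether the field of
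numbers constructible by ruler and compass is decidable. Videla
\cite{Vid} defined the algebraic integers in this field, and
Shlapentokh \cite{Shl} did so in every Galois extension of $\Q$ that
is not big. Here a field $L\subseteq\Qbar$ is \emph{big} if every
positive integer divides the degree of some number field contained in
$L$. Mazur, Rubin and Shlapentokh \cite{MRS24} defined $\Z$ in the
ring of integers of every field that is not big, and so answered
Tarski's question in the negative. Recently they also proved that the
ring of integers of any abelian extension of $\Q$ is undecidable
\cite{MRS26}.

In a field of infinite degree, a definition of $\Z$ does not
immediately tell us what the definable sets are. It gives access to
the elements of degree $d$ for each fixed $d$, but through formulas
whose length grows with $d$. There remains the question of whether one
can define, say, the degree function, the relation of being conjugate
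over $\Q$, or the subfield of totally real elements. In this paper we
determine all definable sets. Let $\E$ be the field of real
constructible numbers.

\begin{theorem}\label{main}
  A subset of $\E^n$ is definable in the field $\E$ if and only if it
  is arithmetical. The field $\E$ is bi-interpretable with the ring
  $\Z$.
\end{theorem}

Throughout, \emph{definable} means definable in the language of rings
without parameters. A set of tuples of algebraic numbers is
\emph{arithmetical} if the set of their codes is definable in $\Z$;
see Section~\ref{codes}. In the language of geometry,
Theorem~\ref{main} says that once a coordinate frame is fixed, every
arithmetical relation among constructible points can be expressed by
betweenness and congruence, with quantifiers over constructible points
only.

In Section~\ref{generalization} we pass to other fields, where
automorphisms must be taken into account.

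\begin{theorem}\label{general}
  Let $L\subseteq\Qbar$ be an arithmetical field that is not big. A
  subset of $L^n$ is definable in $L$ if and only if it is
  arithmetical and stable under the automorphisms of $L$.
\end{theorem}

\begin{theorem}\label{sentence}
  Let $L$ be as in Theorem~\ref{general}. There is a sentence true in
  $L$ with the following property. If a field $M$ satisfies it, and if
  $M$ either has finite transcendence degree over its prime field or
  is a subfield of $\R$, then $M\cong L$.
\end{theorem}

These theorems apply to the complex constructible numbers, to the
maximal pro-$p$ extension of $\Q$, and to the compositum of all number
fields of degree at most $d$. For $L=\E$, Theorem~\ref{sentence} shows
that in the presence of the axiom of Archimedes a single first-order
axiom says that a field consists of exactly the constructible numbers.
For finitely generated fields, characterizations by a single sentence
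were obtained by Dittmann and Pop \cite{DP}.

The proofs rest on a definition of the relation $y=P(\theta)$ that is
uniform in the polynomial $P\in\Q[T]$. This step, in
Section~\ref{evaluation}, is short once $\Z$ and the ring of integers
$\OO_L$ have been defined. We define these two rings in
Section~\ref{rings}. For the constructible numbers their definability,
and hence undecidability, is due to the authors cited above. We give
full proofs because we need definitions without parameters in fields
that need not be Galois. All our formulas use universal quantifiers,
and we do not settle Hilbert's Tenth Problem for $\E$.

\section{Codes and layers}\label{codes}
We regard $\Qbar$ as a subfield of $\C$, and $\N$ contains $0$. Fix a
bijection $c\mapsto\alpha_c$ from $\N$ to $\Qbar$ such that the
minimal polynomial of $\alpha_c$ and arbitrarily good approximations
to $\alpha_c$ can be computed from $c$. The field operations and
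complex conjugation are then computable on codes. Fix also a
computable enumeration $P_0,P_1,\dots$ of $\Q[T]$.

\begin{definition}
  A set $X\subseteq\Qbar^n$ is \emph{arithmetical} if
  \[\{(c_1,\dots,c_n)\in\N^n:(\alpha_{c_1},\dots,\alpha_{c_n})\in X\}\]
  is definable in the ring $\Z$.
\end{definition}

Computable sets and functions are definable in $\Z$. An algebraic
number lies in $\E$ if and only if it is real and the splitting field
of its minimal polynomial has degree a power of $2$. Hence $\E$ is
arithmetical and is not big.

The hypothesis that a field is not big will be used in the following
form.

\begin{lemma}\label{layers}
  Let $L\subseteq\Qbar$ be a field that is not big. There are a prime
  $\ell$ and a number field $F_0\subseteq L$ such that
  \begin{equation}\label{star}
    \ell\nmid[F':F]\quad\text{for all number fields }
    F_0\subseteq F\subseteq F'\subseteq L .
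  \end{equation}
  Moreover, if $\xi$ is a primitive $4\ell$-th root of unity, then
  $L(\xi)$ satisfies \eqref{star} with the same $\ell$ and with some
  $F_0$ containing $\xi$.
\end{lemma}
\begin{proof}
  If every prime power divided the degree of a number field in $L$,
  then taking composita would show that $L$ is big. So for some prime
  $\ell$ the exponent of $\ell$ in these degrees is bounded. Any $F_0$
  for which this exponent is maximal satisfies \eqref{star}.

  Every number field in $L(\xi)$ lies in $F(\xi)$ for some number
  field $F\subseteq L$, and $[F(\xi):F]$ divides $[\Q(\xi):\Q]$. So
  the exponent of $\ell$ is bounded for $L(\xi)$ as well. Finally,
  \eqref{star} is preserved when $F_0$ is enlarged.
\end{proof}

When \eqref{star} holds, we call the number fields between $F_0$ and
$L$ the \emph{layers} of $L$. Every finite subset of $L$ is contained
in a layer.

\section{The rings $\OO_L$ and $\Z$}\label{rings}

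\subsection{Definition of $\OO_L$ in $L$}
We use traces of elements of norm one in division algebras. This
method was introduced by Poonen \cite{Poo} for quaternion algebras and
extended by Dittmann \cite{Dit} to algebras of prime degree.

Let $A$ be a central simple algebra of prime degree $\ell$ over a
field $F$. Let $S(A)$ be the set of $s\in F$ such that at least one of
the following holds:
\begin{enumerate}
\item[(a)] some element of $A$ has reduced norm $1$ and reduced trace
  $s$;
\item[(b)] some element of $A$ has reduced characteristic polynomial
  $T^\ell+sT+s$.
\end{enumerate}
Put
\[
B(A):=\Bigl\{\,s+s'+\sum_{i=1}^{3\ell}(s_i-s_i')\;:\;
s,s',s_i,s_i'\in S(A)\Bigr\}.
\]

\begin{lemma}\label{sound}
  Let $F$ be a number field, and let $v$ be a finite place at which
  $A$ is not split. Then $v(x)\geq0$ for all $x\in B(A)$.
\end{lemma}
\begin{proof}
  It suffices to treat a nonzero $s\in S(A)$. As $\ell$ is prime,
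  $A\otimes F_v$ is a division algebra. The reduced characteristic
  polynomial of any of its elements is therefore a power of an
  irreducible polynomial over $F_v$, and all its roots have the same
  valuation. In case (a) this valuation is $0$, so $v(s)\geq0$. In
  case (b) it is $v(s)/\ell$. The coefficient of $T$ then gives
  $v(s)\geq(\ell-1)v(s)/\ell$, and again $v(s)\geq0$.
\end{proof}

\begin{lemma}\label{complete}
  If $F$ is a number field without real places, then
  $\OO_F\subseteq B(A)$.
\end{lemma}
\begin{proof}
  If $A$ is split, then $S(A)=F$. Otherwise let $\Delta$ be the set of
  places at which $A$ is not split. It is a finite nonempty set of
  finite places. By Theorem~\ref{ABHN}, a monic polynomial of degree
  $\ell$ in $F[T]$ that is irreducible over $F_v$ for all $v\in\Delta$
  is the reduced characteristic polynomial of an element of $A$.

  For $v\in\Delta$ let $k_v$ be the residue field. Let
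  $\mathcal T_v\subseteq k_v$ be the set of traces of the elements of
  norm $1$ in the extension of $k_v$ of degree $\ell$.

  \smallskip\noindent{\bf Claim 1.} Given $t_v\in\mathcal T_v$ for
  each $v\in\Delta$, there is an $s\in S(A)$ whose residue at each
  $v\in\Delta$ is $t_v$.

  \noindent{\bf Proof of Claim 1:} Let $F_v^{u}/F_v$ be the unramified
  extension of degree $\ell$, with Frobenius $\sigma$. By Hilbert's
  Theorem 90 for the residue fields, $t_v$ is the trace of
  $\bar\gamma/\sigma\bar\gamma$ for some nonzero residue $\bar\gamma$.
  The lifts of $\bar\gamma$ form an open subset of $F_v^u$, so we can
  choose a lift $\gamma$ outside the finitely many eigenlines of
  $\sigma$ over $F_v$. Then $\gamma/\sigma\gamma\notin F_v$. Its
  minimal polynomial $f_v$ has degree $\ell$ and constant term
  $(-1)^\ell$, and its trace reduces to $t_v$. By weak approximation
  choose
  \[f=T^\ell-sT^{\ell-1}+\dots+(-1)^\ell\in F[T]\]
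  close to $f_v$ for all $v\in\Delta$. By Krasner's lemma $f$ is
  irreducible over each of these $F_v$. So $s$ satisfies (a) and has
  the required residues.

  \smallskip\noindent{\bf Claim 2.} If $r\in F$ and $v(r)>0$ for all
  $v\in\Delta$, then $r\in S(A)+S(A)$.

  \noindent{\bf Proof of Claim 2:} Choose $s\in F$ such that, for each
  $v\in\Delta$, we have $v(s)=\ell+1$ if $v(r)=1$, and $v(s)=1$
  otherwise. Then $v(r-s)=1$ for all $v\in\Delta$. If $v(u)$ is
  positive and prime to $\ell$, then the Newton polygon shows that
  $T^\ell+uT+u$ is irreducible over $F_v$. Hence $s$ and $r-s$ both
  satisfy (b).

  \smallskip Now let $x\in\OO_F$. By Lemma~\ref{finite} and Claim 1
  there are $s_i,s_i'\in S(A)$ such that
  $x-\sum_{i=1}^{3\ell}(s_i-s_i')$ has positive valuation at every
  $v\in\Delta$. Claim 2 gives $x\in B(A)$.
\end{proof}

\begin{prop}\label{defO}
  If $L$ is not big, then $\OO_L$ is definable in $L$.
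\end{prop}
\begin{proof}
  Suppose first that \eqref{star} holds and that $F_0$ contains the
  $4\ell$-th roots of unity. Then no layer has a real place. For a
  primitive $\ell$-th root of unity $\zeta$ and $a,b\in L^*$, let
  $A_{\zeta,a,b}$ be the $L$-algebra with generators $i,j$ and
  relations $i^\ell=a$, $j^\ell=b$, $ji=\zeta ij$. We show that
  \begin{equation}\label{eqO}
    x\in\OO_L\;\Leftrightarrow\;
    x\in B(A_{\zeta,a,b})\text{ for all }\zeta,a,b .
  \end{equation}
  The right side is a first-order condition. Indeed, a monic $f$ is
  the reduced characteristic polynomial of $z$ exactly when $f^\ell$
  is the characteristic polynomial of left multiplication by $z$.

  If $x\in\OO_L$, apply Lemma~\ref{complete} over a layer containing
  $x,a,b$. Conversely, let $x\notin\OO_L$. Choose a layer $F$
  containing $x$ and a finite place $v$ of $F$ with $v(x)<0$. The
  $\ell$-th power Hilbert symbol of $F_v$ is nondegenerate
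  \cite[Chapter V, \S3]{Neu}, and $F$ is dense in $F_v$. So there are
  $a,b\in F^*$ such that the algebra $A$ over $F$ with the above
  presentation is not split at $v$. Suppose $x\in B(A\otimes L)$. Then
  $x\in B(A\otimes F')$ for some layer $F'\supseteq F$. The local
  degrees of $F'$ over $v$ add up to $[F':F]$, so one of them, at $v'$
  say, is prime to $\ell$. Then $A\otimes F'$ is not split at $v'$,
  and Lemma~\ref{sound} gives $v'(x)\geq0$. This contradiction proves
  \eqref{eqO}.

  For general $L$, Lemma~\ref{layers} allows us to apply the first
  case to $L':=L(\xi)$. Every monic factor $g\in L[T]$ of degree
  $[L':L]$ of the $4\ell$-th cyclotomic polynomial satisfies
  $L[T]/(g)\cong L'$ over $L$. By quantifying over the coefficients of
  $g$ we can therefore express in $L$ that $x$ belongs to
  $\OO_{L'}\cap L=\OO_L$.
\end{proof}

\subsection{Definition of $\Z$ in $\OO_L$}
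The next proposition is the theorem of Mazur, Rubin and Shlapentokh
\cite{MRS24}. Like theirs, our formula is based on the congruence
$(1+z)^n\equiv1+nz \pmod{z^2}$. They apply it to units, and we apply
it to prime elements.

\begin{prop}\label{defZ}
  If $L$ is not big, then $\Z$ is definable in $\OO_L$.
\end{prop}
\begin{proof}
  With all variables ranging over $\OO_L$, put
  \begin{align*}
    \psi(w,\pi)&:\quad \forall r\;\exists s,t\quad sw+t(1-r\pi)=1,\\
    \varphi(x)&:\quad \forall m,y\;\exists c\quad
    \psi(1+mxy+m^2c,\;1+my).
  \end{align*}
  Since $1-r\pi$ divides $1-r^n\pi^n$, the formula $\psi(\pi^n,\pi)$
  holds for all $n\in\N$. By the binomial theorem $\varphi(n)$ holds
  for all $n\in\N$. We will show that $\varphi(x)$ implies $x\in\Z$.
  Then $\varphi(x)\lor\varphi(-x)$ defines $\Z$.

  Take $\ell$ and $F_0$ as in \eqref{star}. Assume that $\varphi(x)$
  holds and $x\notin\Z$, and let $F$ be a layer containing $x$. The
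  elements $1$ and $x$ are linearly independent over $\Q$, so there is
  a $y_0\in\OO_F$ with
  \[\Tr_{F/\Q}(y_0)=0,\qquad \tau:=\Tr_{F/\Q}(xy_0)\neq0 .\]
  Let $m$ be a power of $\ell$ greater than $2$ and than $|\tau|$. By
  Theorem~\ref{primes} there is a $y\in y_0+m\OO_F$ such that
  $\pi:=1+my$ generates a prime ideal of $\OO_F$. Choose $c$ as in
  $\varphi(x)$, and put $w:=1+mxy+m^2c$. Let $F'\supseteq F$ be a layer
  containing $c$, and put $d:=[F':F]$.

  Every maximal ideal $\mathfrak q$ of $\OO_{F'}$ that contains $w$
  also contains $\pi$. Otherwise we could choose $r\in\OO_{F'}$ with
  $1-r\pi\in\mathfrak q$, and $\psi(w,\pi)$ would give
  $1\in\mathfrak q\OO_L$, which is impossible. It follows that
  $w\neq0$ and that $\Nm_{F'/F}(w)$ is a unit times $\pi^j$ for some
  $j\geq0$. Thus
  \[\Nm_{F'/\Q}(w)=\pm\Nm_{F/\Q}(\pi)^j .\]
  For an algebraic integer $z$ in any number field,
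  $\Nm(1+mz)\equiv1+m\Tr(z)\pmod{m^2}$. Applying this to $w$ and to
  $\pi$ gives
  \[1+md\tau\equiv\pm1\pmod{m^2}.\]
  Since $m>2$, the sign is $+$, so $m$ divides $d\tau$. But $d$ is
  prime to $\ell$ and $0<|\tau|<m$, a contradiction.
\end{proof}

\section{Definition of the relation $y=P(\theta)$}\label{evaluation}
Let $L$ be a field that is not big. By Propositions~\ref{defO} and
\ref{defZ}, formulas over $L$ may quantify over $\OO_L$ and over $\Z$,
and they may use any relation on integers that is definable in $\Z$.
In particular they can evaluate $P_e$ at integers, uniformly in $e$.
We recover the value at an arbitrary $\theta$ from these values by
congruences modulo $\theta-a$. Such congruences are a familiar device
over polynomial rings; see for instance \cite{Den}.

\begin{theorem}\label{eval}
  The set $\{(e,\theta,y)\in\N\times L\times L:y=P_e(\theta)\}$ is
  definable in $L$.
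\end{theorem}
\begin{proof}
  Let $d_e$ be the least positive integer for which $Q_e:=d_eP_e$ lies
  in $\Z[T]$. We first show that for $\theta\in\OO_L$ and $y\in L$,
  \begin{equation}\label{eqeval}
    y=P_e(\theta)\;\Leftrightarrow\;
    \forall a\in\Z\;\exists z\in\OO_L\quad d_ey-Q_e(a)=(\theta-a)z .
  \end{equation}
  As $T-a$ divides $Q_e(T)-Q_e(a)$ in $\Z[T]$, the right side says
  that $\delta:=d_ey-Q_e(\theta)$ lies in $(\theta-a)\OO_L$ for every
  $a\in\Z$. This is true if $\delta=0$. Suppose conversely that it is
  true, and let $F:=\Q(\theta,y)$. Then $\delta\in\OO_F$, and for
  $a\neq\theta$ the quotient $\delta/(\theta-a)$ lies in
  $F\cap\OO_L=\OO_F$. So the integer $\Nm_{F/\Q}(\delta)$ is divisible
  by $\Nm_{F/\Q}(\theta-a)$, whose absolute value tends to infinity
  with $a$. Hence $\delta=0$.

  The functions $e\mapsto d_e$ and $(e,a)\mapsto Q_e(a)$ are
  computable, so \eqref{eqeval} is a first-order definition for
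  $\theta\in\OO_L$. For arbitrary $\theta$, we have $y=P_e(\theta)$ if
  and only if there are $d\geq1$ and $e'$ in $\N$ with
  \[d\theta\in\OO_L,\qquad P_{e'}(T)=P_e(T/d),\qquad
  y=P_{e'}(d\theta).\qedhere\]
\end{proof}

\begin{cor}
  The number fields contained in $L$ form a definable family, and so
  do the finite subsets of $L$.
\end{cor}
\begin{proof}
  By the primitive element theorem, the number fields are the sets
  $\{P_e(\theta):e\in\N\}$ with $\theta\in L$. The finite subsets are
  the sets $\{P_e(\theta):e\in D\}$ with $\theta\in L$ and
  $D\subseteq\N$ finite, and $D$ can be coded by one integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The codes of the elements of $\E$ form a computable set on which the
  field operations are computable. This interprets $\E$ in $\Z$, and
  it shows that every definable subset of $\E^n$ is arithmetical.

  From the code $c$ of an element of $\E$ we can compute an index $e$
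  and rational numbers $r<r'$ such that $\alpha_c$ is the only root of
  $P_e$ in $[r,r']$. The nonnegative elements of $\E$ are its squares.
  So for $x\in\E$,
  \[
  x=\alpha_c\;\Leftrightarrow\;P_e(x)=0\;\land\;
  \exists u,u'\;\bigl(x-r=u^2\land r'-x=(u')^2\bigr).
  \]
  By Theorem~\ref{eval} the map $c\mapsto\alpha_c$, restricted to the
  codes of elements of $\E$, is therefore definable in $\E$. An
  arithmetical subset of $\E^n$ is the image under this map of a set
  definable in $\Z$, so it is definable in $\E$.

  Composing the interpretation of $\E$ in $\Z$ with the definition of
  $\Z$ in $\E$ gives a copy of each structure inside itself. The
  isomorphism for the copy of $\E$ is $c\mapsto\alpha_c$, which we
  have just defined in $\E$. The isomorphism for the copy of $\Z$
  sends an integer to its code, and it is computable. Hence the two
  structures are bi-interpretable.
\end{proof}

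\section{Arithmetical fields that are not big}\label{generalization}
In this section $L$ is arithmetical and not big. The proof of
Theorem~\ref{main} used the ordering of $\E$ to tell conjugate
elements apart. In general we replace it by a formula saying that two
tuples lie in the same orbit under the automorphisms of $L$.

\begin{proof}[Proof of Theorem~\ref{general}]
  A definable set is stable under automorphisms, and it is
  arithmetical because $L$ is interpreted in $\Z$ on its set of codes.

  For the converse, let $c_1,\dots,c_n$ be codes of elements of $L$,
  and put $a_i:=\alpha_{c_i}$. Let $Y(c)$ be the set of
  $(e_0,\dots,e_n)\in\N^{n+1}$ for which some $\theta\in L$ has minimal
  polynomial $P_{e_0}$ and satisfies $a_i=P_{e_i}(\theta)$ for
  $1\leq i\leq n$. Since $L$ is arithmetical, the relation
  $(e_0,\dots,e_n)\in Y(c)$ is definable in $\Z$. By
  Theorem~\ref{eval} the following relation $C(c,x)$, with $x\in L^n$,
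  is definable in $L$:
  \[
  \forall(e_0,\dots,e_n)\in Y(c)\;\exists\theta'\quad
  P_{e_0}(\theta')=0\;\land\;\bigwedge_{i=1}^n x_i=P_{e_i}(\theta').
  \]
  It says that every number field in $L$ containing $a_1,\dots,a_n$
  has an embedding into $L$ that sends each $a_i$ to $x_i$. By
  Lemma~\ref{embed}, this holds if and only if some automorphism of
  $L$ sends each $a_i$ to $x_i$.

  Now let $X\subseteq L^n$ be arithmetical and stable under
  automorphisms. Then $x\in X$ if and only if $C(c,x)$ holds for the
  codes $c$ of some tuple in $X$. This condition is first-order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sentence}]
  Let $\nu(x)$ be a formula that defines $\N$ in $L$, and let
  $\varepsilon(e,\theta,y)$ be the formula of Theorem~\ref{eval}. For
  a field $M$, let $N\subseteq M$ be the set defined by $\nu$, and put
  $Z:=N\cup(-N)$. A statement in quotation marks below stands for a
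  fixed formula that expresses it in $\Z$, relativized to $Z$. Our
  sentence is the conjunction of the following conditions, all of
  which hold in $L$.
  \begin{enumerate}
  \item $Z$ is a subring of $M$. The set $N$ is the set of nonnegative
    elements for an ordering of the ring $Z$ in which no element lies
    strictly between $0$ and $1$. Every element of $N$ is a sum of
    four squares.
  \item The formula ``$z=x^i$'' defines a function $z=p(x,i)$ from
    $N^2$ to $N$. It satisfies $p(x,0)=1$ and $p(x,i+1)=x\,p(x,i)$,
    and it is nondecreasing in $i$ for $x\geq1$.
  \item The formula $\varepsilon$ defines a function $y=e[\theta]$ from
    $N\times M$ to $M$. If ``$P_e=0$'', then $e[\theta]=0$. If
    $r,s\in Z$, $s\neq0$ and ``$P_e=TP_{e'}+r/s$'', then
    $e[\theta]=\theta\cdot e'[\theta]+r/s$.
  \item For every $\theta$ there is an $e\in N$ with ``$P_e\neq0$'' and
    $e[\theta]=0$.
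  \item For every $e\in N$, there is a $\theta$ with $e[\theta]=0$ if
    and only if ``$P_e$ has a root in $L$''.
  \end{enumerate}
  Let $M$ be a field as in the theorem that satisfies these conditions.
  By (1) it has characteristic zero.

  \smallskip\noindent{\bf Claim.} $Z=\Z$.

  \noindent{\bf Proof of Claim:} Otherwise (1) shows that some
  $x_1\in N$ exceeds every integer. If $M\subseteq\R$, then the
  condition on squares forces the ordering of $Z$ to be that of $\R$,
  and this is impossible.

  Suppose instead that $M$ has finite transcendence degree. Put
  $x_{i+1}:=p(x_i,x_i)$. By (2) we have $x_{i+1}>x_i^n$ for all
  $n\in\N$. Order the monomials in $x_1,\dots,x_h$ lexicographically,
  with $x_h$ most significant. Each monomial then exceeds every
  integer multiple of every earlier one. So no nonzero polynomial over
  $\Z$ vanishes at $(x_1,\dots,x_h)$. As $h$ is arbitrary, this is a
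  contradiction.

  \smallskip The statements in quotation marks now have their intended
  meaning. By (3) and induction on the degree,
  $e[\theta]=P_e(\theta)$. By (4) the field $M$ is algebraic over
  $\Q$, and by (5) the same rational polynomials have roots in $M$ and
  in $L$. Hence every number field contained in one of the two fields
  embeds in the other. Lemma~\ref{embed} gives embeddings $L\to M$ and
  $M\to L$ and shows that their composite $L\to L$ is surjective.
  Thus $M\cong L$.
\end{proof}

A subfield of $\R$ isomorphic to $\E$ is equal to $\E$, since an
embedding $\E\to\R$ preserves squares and hence the ordering. So the
sentence for $\E$ fails in every other subfield of $\R$.

\section{Appendix}
Here we collect the standard facts and the lemma on finite fields that
were used above.

\begin{theorem}\label{ABHN}
  Let $A$ be a nonsplit central simple algebra of prime degree $\ell$
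  over a number field $F$. The set $\Delta$ of places at which $A$ is
  not split is finite and nonempty. If $f\in F[T]$ is monic of degree
  $\ell$ and irreducible over $F_v$ for all $v\in\Delta$, then $f$ is
  the reduced characteristic polynomial of an element of $A$.
\end{theorem}
\begin{proof}
  An algebra over a number field splits at almost all places, and by
  the Albert--Brauer--Hasse--Noether theorem it splits if it does so at
  every place. The field $F[T]/(f)$ has local degree $\ell$ at each
  $v\in\Delta$, so it splits $A$. A splitting field of degree $\ell$
  embeds in $A$ as a maximal subfield. See
  \cite[Chapters 13, 17 and 18]{Pie}.
\end{proof}

\begin{theorem}\label{primes}
  Let $F$ be a number field, let $n$ be a positive integer, and let
  $u\in\OO_F$ be nonzero and prime to $n$. Then some
  $\pi\in u+n\OO_F$ generates a nonzero prime ideal of $\OO_F$.
\end{theorem}
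\begin{proof}
  Every ray class contains prime ideals \cite[Chapter VII, \S13]{Neu}.
  A prime in the class of $(u)$ modulo $n$ has a generator $\pi$ with
  $\pi/u$ multiplicatively congruent to $1$ modulo $n$.
\end{proof}

\begin{lemma}\label{finite}
  Let $k'/k$ be an extension of finite fields of prime degree $\ell$.
  Let $U\subseteq k'$ be the group of elements of norm $1$, and let
  $\mathcal T:=\Tr_{k'/k}(U)$. Every element of $k$ is a sum of $3\ell$
  elements of $W:=\{t-t':t,t'\in\mathcal T\}$.
\end{lemma}
\begin{proof}
  Let $q:=|k|$, so that $|U|=(q^\ell-1)/(q-1)>q^{\ell-1}$. A fiber of
  the trace is an affine space of dimension $\ell-1$ over $k$. On it
  $\Nm_{k'/k}-1$ is a polynomial of degree exactly $\ell$, because the
  norm does not vanish identically on the kernel of the trace. So it
  has at most $\ell q^{\ell-2}$ zeros, and
  $|W|\geq|\mathcal T|>q/\ell$.

  Next we show that $W$ generates the additive group of $k$. If not,
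  there is a nonzero additive map $\lambda$ from $k'$ to its prime
  field that is constant on $U$. Choose $u_0\in U$ with $u_0\neq1$.
  Then $\lambda((u_0-1)z)=0$ for all $z$ in the additive span of $U$.
  This span is a subfield with more than
  $q^{\ell-1}\geq\sqrt{|k'|}$ elements, so it is $k'$. Hence
  $\lambda=0$, a contradiction.

  Suppose that the shortest expression of some element as a sum of
  elements of $W$ has more than $3\ell$ terms, and let
  $z_0=0,z_1,z_2,\dots$ be its partial sums. The sets $z_{3i}+W$ for
  $0\leq i\leq\ell$ are disjoint: since $W=-W$, an overlap would allow
  us to replace at least three terms by two. Together these sets have
  more than $q$ elements, which is absurd. As $0\in W$, shorter sums
  can be padded to length $3\ell$.
\end{proof}

\begin{lemma}\label{embed}
  Let $L$ and $M$ be algebraic over $\Q$, let $F_1\subseteq L$ be a
  number field, and let $\iota:F_1\to M$ be an embedding. If $\iota$
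  extends to every number field between $F_1$ and $L$, then it extends
  to $L$. Every embedding $L\to L$ is surjective.
\end{lemma}
\begin{proof}
  The extensions of $\iota$ to these number fields form an inverse
  system of finite nonempty sets, and the limit of such a system is
  nonempty. An embedding $L\to L$ permutes the finitely many roots in
  $L$ of each nonzero rational polynomial, so it is surjective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Den} J.~Denef, \emph{Diophantine sets over $\Z[T]$}, Proc.
  Amer. Math. Soc. \textbf{69} (1978), 148--150.

\bibitem{Dit} P.~Dittmann, \emph{Irreducibility of polynomials over
    global fields is diophantine}, Compos. Math. \textbf{154} (2018),
  761--772.

\bibitem{DP} P.~Dittmann and F.~Pop, \emph{Characterizing finitely
    generated fields by a single field axiom}, Ann. of Math.
  \textbf{198} (2023), 1203--1227.

\bibitem{FHV} M.~Fried, D.~Haran and H.~V\"olklein, \emph{Real
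    Hilbertianity and the field of totally real numbers}, Contemp.
  Math. \textbf{174} (1994), 1--34.

\bibitem{MRS24} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{Defining
    $\Z$ using unit groups}, Acta Arith. \textbf{214} (2024);
  arXiv:2303.02521.

\bibitem{MRS26} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{The
    first-order theory of the ring of integers of any abelian
    extension of $\Q$ is undecidable}, arXiv:2611.19103.

\bibitem{Neu} J.~Neukirch, \emph{Algebraic Number Theory}, Springer,
  1999.

\bibitem{Pie} R.~S.~Pierce, \emph{Associative Algebras}, Springer,
  1982.

\bibitem{Poo} B.~Poonen, \emph{Characterizing integers among rational
    numbers with a universal-existential formula}, Amer. J. Math.
  \textbf{131} (2009), 675--682.

\bibitem{Rob49} J.~Robinson, \emph{Definability and decision problems
    in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

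\bibitem{Rob59} J.~Robinson, \emph{The undecidability of algebraic
    rings and fields}, Proc. Amer. Math. Soc. \textbf{10} (1959),
  950--957.

\bibitem{Rum} R.~Rumely, \emph{Undecidability and definability for the
    theory of global fields}, Trans. Amer. Math. Soc. \textbf{262}
  (1980), 195--217.

\bibitem{Shl} A.~Shlapentokh, \emph{First-order decidability and
    definability of integers in infinite algebraic extensions of the
    rational numbers}, Israel J. Math. \textbf{226} (2018), 579--633.

\bibitem{Tar} A.~Tarski, \emph{A Decision Method for Elementary Algebra
    and Geometry}, RAND Corporation, 1948.

\bibitem{Vid} C.~R.~Videla, \emph{On the constructible numbers}, Proc.
  Amer. Math. Soc. \textbf{127} (1999), 851--860.

\end{thebibliography}
\end{document}
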